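\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\newcommand{\p}[1]{\bigskip \noindent \emph{#1}.}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\title{Simple quotients of braid groups in every large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

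\begin{document}

\begin{abstract}
We prove that, for each fixed $n\geq 5$, the commutator subgroup of the braid group on $n$ strands maps onto $\SL_D(q)$ for every sufficiently large $D$ and every prime power $q$. We obtain similar results for symplectic and unitary groups, and deduce that the braid group has Zariski dense complex representations in all but finitely many dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Write $B_n$ for the braid group on $n$ strands and $B_n'$ for its commutator subgroup. Chudnovsky--Kordek--Li--Partin~\cite{CKLP} considered the problem of deciding which finite groups receive a non-cyclic homomorphism from $B_n$, or a non-trivial one from $B_n'$. They showed that the order of such a group is superexponential in $n$. Kolay~\cite{Kolay} later answered a question of Margalit by proving that $S_n$ is the smallest non-cyclic quotient of $B_n$ for $n\geq 5$.

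These results exclude groups that are small in comparison with $n$. We study the rest of the problem, where $n$ is fixed and the target is large. For $n\geq5$ the group $B_n'$ is perfect~\cite{Lin}, so the first thing to decide is which non-abelian finite simple groups are quotients of it. The familiar examples come from representations of very special dimensions, and one might expect the answer to be a sparse list. Our main theorem shows that, for three of the classical families, every obstruction disappears in large rank.

\begin{theorem}\label{thm:main1}
Let $n\geq 5$. There is an integer $D_0$, depending only on $n$, such that for all $D\geq D_0$ the group $B_n'$ maps onto
\begin{enumerate}
\item $\SL_D(q)$, for every prime power $q$;
\item $\Sp_D(q)$, for every odd prime power $q$, provided that $D$ is even;
\item $\SU_D(q)$, for every prime power $q\geq n(n-1)$.
\end{enumerate}
These surjections extend to homomorphisms from $B_n$ to $\GL_D(q)$, $\Sp_D(q)$ and $\GU_D(q)$, respectively.
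\end{theorem}

In particular $B_n$ itself maps onto $\SL_D(2)$ for all large $D$, and onto every symplectic group of large rank over a finite field of odd order. There is also a consequence in characteristic zero.

\begin{theorem}\label{thm:main2}
Let $n\geq5$ and $D\geq D_0$. There is a homomorphism $B_n\to\SL_D(\C)$ with Zariski dense image. In particular, $B_n$ has an irreducible complex representation of every sufficiently large dimension.
\end{theorem}

There are gaps in small dimensions. For $n\geq10$ the group $B_n$ has no irreducible complex representation of dimension between $2$ and $n-3$, by Formanek~\cite{Formanek}, and none of dimension $n+1$, by Sysoeva~\cite{Sysoeva}.

Our proof uses the classification of finite simple groups, and we make no attempt to estimate $D_0$. It does not cover the orthogonal groups, the symplectic groups in characteristic $2$, the unitary groups over the finitely many excluded fields, or the alternating groups. We therefore leave two questions open.

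\begin{question}
For $n\geq5$, is every finite simple group of Lie type of sufficiently large rank a quotient of $B_n'$?
\end{question}

\begin{question}
For $n\geq5$, is every sufficiently large alternating group a quotient of $B_n'$?
\end{question}

\p{Prior results} The model for Theorem~\ref{thm:main1} is the theorem of Lucchini--Tamburini--Wilson~\cite{LTW} that $\SL_D(q)$ is a quotient of the $(2,3,7)$ triangle group for all $D\geq287$. It applies to $B_3$ and $B_4$, because these map onto $\PSL_2(\Z)$. For $n\geq5$ it gives nothing, since $\PSL_2(\Z)$ has no non-trivial perfect subgroup.

Classical quotients of braid groups have been obtained from the Burau and Hecke algebra representations; see A'Campo~\cite{ACampo}, Brunat--Magaard--Marin~\cite{BMM} and Chen--Lubotzky--Tiep~\cite{CLT}. For fixed $n$ these have bounded rank. Masbaum--Reid~\cite{MR} and Funar~\cite{Funar} used quantum representations to find simple quotients of unbounded rank for mapping class groups, and Detcherry--Godfard--Santharoubane~\cite{DGS} recently made such quotients explicit. In that setting the dimension is dictated by the Verlinde formula. As far as we know, neither of our theorems was known for any $n\geq5$. For extensions of the results on smallest quotients to other Artin groups, see~\cite{GHP,HNRSV}.

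Our representations are instances of the Long--Moody construction~\cite{Long}, in the form given by parabolic cohomology~\cite{DW}; see also~\cite{HN}. What is new is the choice of coefficients, the determination of the image, and the exact control of the dimension.

\subsection*{Overview}
In Section~\ref{sec:reps} we attach a representation $H$ of $B_n$ to a triple of matrices with $ab=c$, using one copy of the triple for each ordered pair of strands. We then prove that $H$ is irreducible. Section~\ref{sec:recog} gives a criterion for a finite linear group to contain a classical group. As in~\cite{CKLP}, it exploits the commuting conjugates that come from braids with disjoint supports. In Section~\ref{sec:dim} we show that $\dim H$ can be made equal to any large integer; this is a problem of Waring type in the eigenvalue multiplicities of $c$. The two theorems are proved in Section~\ref{sec:proofs}.

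\section{Representations from triples}\label{sec:reps}

Throughout, $n\geq5$ and $N=n(n-1)$. Let $L$ be a vector space of dimension $d\geq3$ over a finite field of characteristic $p$. A triple $(a,b,c)$ in $\GL(L)$ is \emph{admissible} if
\begin{enumerate}
\item $ab=c$;
\item the orders $|a|$, $|b|$, $|c|$ are pairwise coprime and prime to $p$;
\item $a$ and $b$ each have $d$ distinct eigenvalues; and
\item $G=\langle a,b\rangle$ is absolutely irreducible.
\end{enumerate}
By (1) and (2), the group $G$ is perfect. It is generated by the conjugates $c^tac^{-t}$, since these generate a normal subgroup modulo which $b=c$. Likewise it is generated by the conjugates $c^tbc^{-t}$.

\p{The coefficients} Let $F_n$ be free on $x_1,\dots,x_n$, and put $x_0=x_1\cdots x_n$. We form $F_n\rtimes B_n$ using the Artin action, in which conjugation by $\sigma_k$ sends $(x_k,x_{k+1})$ to $(x_kx_{k+1}x_k^{-1},x_k)$ and fixes the other generators. Set
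\[
V=\bigotimes_{i<j}V_{ij},\qquad V_{ij}=V_{ji}=L\otimes L,
\]
so that $\dim V=d^N$. The group $F_n$ acts factor by factor. On $V_{ij}$, with $i<j$, we let
\[
x_i\mapsto a\otimes aba^{-1},\qquad x_j\mapsto b\otimes a,
\]
and we let the other generators act trivially. Thus $x_ix_j$ acts on $V_{ij}$ as $c\otimes c$, and $x_0$ acts on $V$ as $c^{\otimes N}$.

Define $J(u\otimes v)=v\otimes cu$. This map commutes with $c\otimes c$ and conjugates $b\otimes a$ to $a\otimes aba^{-1}$. Let $\sigma_k$ act on $V$ by applying $J$ to $V_{k,k+1}$ and interchanging $V_{kl}$ with $V_{k+1,l}$ for all other $l$. The braid relations hold, because the two sides of each relation permute the factors in the same way and apply $J$ once to the same factors. So $V$ is a module for $F_n\rtimes B_n$.

Each $x_i$ has order $|a||b|$ on $V$, and has $d^2$ distinct eigenvalues on each $V_{ij}$. By (2), the elements $x_i$ and $x_j$ generate $G\otimes G$ on $V_{ij}$. Let $\Gamma_{ij}\leq\GL(V)$ be this group, acting on the factor $V_{ij}$ alone. It is perfect, and it spans $\End(V_{ij})$. We will often use the following consequence.

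\medskip
\noindent $(*)$ \emph{If a subgroup of $\GL(V)$ acts through $G\otimes G$ on $V_{ij}$ and through a cyclic group on each other factor, then its commutator subgroup is $\Gamma_{ij}$.}
\medskip

\noindent This applies to the image of $\langle x_i,x_j\rangle$, so $F_n$ acts absolutely irreducibly on $V$. We call a subspace of $V$ \emph{full in $V_{ij}$} if it is invariant under $\End(V_{ij})$.

\p{Parabolic cohomology} A cocycle $z\colon F_n\to V$ defines an affine action $x\cdot v=xv+z(x)$. It is \emph{parabolic} if each of $x_0,\dots,x_n$ has a fixed point, that is, if $z(x_i)\in(1-x_i)V$ for all $i$. Let $H$ be the space of parabolic cocycles modulo coboundaries. The formula $(\beta z)(x)=\beta z(\beta^{-1}x\beta)$ defines an action of $F_n\rtimes B_n$ on $H$ in which $F_n$ acts trivially. By~\cite[Section 1]{DW},
\begin{equation}\label{eq:dim}
\dim H=(n-1)d^N-ns-r,\qquad\text{where } s=\dim V^{x_1}\text{ and } r=\dim V^{x_0}.
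\end{equation}
By the same reference, $H$ is the image of $H^1_c$ in $H^1$ for the $(n+1)$-punctured sphere with coefficients in $V$. Poincar\'e duality therefore identifies the dual $B_n$-module $H^*$ with the module attached to the contragredient triple. If $G$ preserves a non-degenerate Hermitian form on $L$, then $B_n$ preserves one on $H$. If $G$ preserves a symplectic form and $p$ is odd, then the induced form on $V$ is symmetric, since $N$ is even, and the cup product is an invariant symplectic form on $H$.

For the rest of this section we extend scalars to $\Fbar$.

\p{Twists} By a \emph{basis} we mean a conjugate $(y_1,\dots,y_n)$ of $(x_1,\dots,x_n)$ in $F_n\rtimes B_n$. Replacing an adjacent pair $(y,y')$ by $(y',y'^{-1}yy')$ gives another basis, so every subsequence of a basis begins some basis. Moving $y_3$ to the front and then conjugating by $y_3$ shows that $(y_3,y_1,y_2)$ also begins a basis. Hence, for distinct $i,j,k$, one of $(x_i,x_j,x_k)$ and $(x_j,x_i,x_k)$ begins a basis.

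Put $m_0=p|c|$, and let $m$ be a multiple of $m_0$. Let $I\subset\{1,\dots,n\}$ be an interval and let $\tau$ be the full twist on the strands in $I$. The \emph{twist of exponent $m$} on $(x_i)_{i\in I}$ is the image of $\tau^{-m}$ in $\GL(H)$. Its \emph{length} is $|I|$. Conjugating, we obtain twists on the intervals of any basis. We say that two linear maps $g,h$ are \emph{disjoint} if
\[
(g-1)(h-1)=(h-1)(g-1)=0.
\]

\begin{lemma}\label{lem:twist}
Let $g$ be the twist of exponent $m$ on $(y_i)_{i\in I}$, and let $\delta=\prod_{i\in I}y_i$.
\begin{enumerate}
\item Every class in $H$ contains a cocycle $z$ with $z(\delta)\in V^\delta$. For such a $z$ and any polynomial $P$, the class $P(g)[z]$ contains the cocycle with values $P(\delta^m)z(y_i)$ for $i\in I$ and $P(1)z(y_i)$ for $i\notin I$.
\item The map $g$ is diagonalizable, and its eigenvalues other than $1$ are eigenvalues of $\delta^m$ on $V$. Twists on disjoint intervals of a basis are disjoint.
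\item If $|I|=2$ and $\lambda\neq1$, then the multiplicity of $\lambda$ for $g$ lies between $1-2/d^2$ and $1$ times its multiplicity for $\delta^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $y_i=x_i$. The element $\delta^m$ acts on $V_{ij}$ as $x_i^m$ when $i\in I$ and $j\notin I$, and it acts trivially on the remaining factors. In particular it commutes on $V$ with $x_i$ for $i\in I$. The braid $\tau$ acts by $J^2=c\otimes c$ on the factors $V_{ij}$ with $i,j\in I$, so $\tau^m$ acts trivially on $V$. On $F_n$, the braid $\tau$ conjugates the $x_i$ with $i\in I$ by $\delta$ and fixes the others.

Since $\delta$ has order prime to $p$ on $V$, we can add a coboundary to arrange that $z(\delta)\in V^\delta$. Then $z(\delta^m)=mz(\delta)=0$, and for $i\in I$ we get
\[
(\tau^{-m}z)(x_i)=z(\delta^mx_i\delta^{-m})=\delta^mz(x_i).
\]
The value at $\delta$ is unchanged, so we may iterate. This proves (1), and (2) follows from (1).

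For (3), take $I=\{1,2\}$ and let $V_\lambda$ be the $\lambda$-eigenspace of $\delta^m$. By (1), the $\lambda$-eigenspace of $g$ consists of the classes of parabolic cocycles $z$ that vanish on $\delta,x_3,\dots,x_n$ and have $z(x_2)\in V_\lambda$. No non-zero cocycle of this kind is a coboundary, since $\Gamma_{34}$ fixes no non-zero vector. As $z(x_1)=-x_1z(x_2)$, the eigenspace is isomorphic to $V_\lambda\cap(1-x_1)V\cap(1-x_2)V$. Now $V_\lambda$ is full in $V_{12}$, where $x_1$ and $x_2$ each have $d^2$ distinct eigenvalues. So each of them has a fixed space of dimension at most $\dim V_\lambda/d^2$ in $V_\lambda$.
\end{proof}

\p{Irreducibility} Let $R\leq\GL(H)$ be generated by all twists of exponent $m_0$ and length $2$ or $3$. It is normal in the image of $B_n$. The goal of the rest of this section is the following statement.

\begin{proposition}\label{prop:irred}
For every admissible triple, $R$ acts absolutely irreducibly on $H$.
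\end{proposition}

Until the end of the section all twists have exponent $m_0$. Let $H'\subset H$ be an $R$-submodule. For $i\neq j$, let $K_{ij}=K_{ji}$ be the set of differences $v_i-v_j$, where $v_i$ and $v_j$ are fixed points of $x_i$ and $x_j$ in the affine action of a cocycle with class in $H'$. This is a subspace of $V$ containing $V^{x_i}+V^{x_j}$. We will show that these subspaces are equal to $V$ whenever $H'\neq0$.

\begin{lemma}\label{lem:full}
If $i,j,k,l$ are distinct, then $K_{ij}$ is full in $V_{kl}$. If all twists of length $3$ act trivially on $H'$, then $K_{ij}=V^{x_i}+V^{x_j}$.
\end{lemma}

\begin{proof}
Let $u_k\in\GL(V)$ be the $m_0$-th power of the product of $x_i,x_j,x_k$, taken in increasing order. By Lemma~\ref{lem:twist}, the corresponding twist multiplies $v_i-v_j$ by $u_k$. So $K_{ij}$ is invariant under $u_k$, and likewise under $u_l$. As $m_0$ is prime to $|a||b|$, the group $\langle u_k,u_l\rangle$ contains $\Gamma_{kl}$, by $(*)$. This proves the first statement. Under the hypothesis of the second, $\Gamma_{kl}$ acts trivially on $K_{ij}/(V^{x_i}+V^{x_j})$. This quotient is a sum of copies of $V_{kl}$, so it is zero.
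\end{proof}

The next lemma moves vectors from $K_{ij}$ to $K_{jk}$. Let $i,j,k,l$ be distinct. Put $(\xi,\eta)=(x_i,x_j)$ if $(x_i,x_j,x_k)$ begins a basis, and $(\xi,\eta)=(x_i^{-1},x_j^{-1})$ otherwise. Write $V=V_{il}\otimes V'$. The action of $\xi\eta$ on $V'$ is a product $C\Xi$, where $C$ is its action on $V_{ij}$ and $\Xi$ is its action on the other factors. Here $C$ is conjugate to $(c\otimes c)^{\pm1}$, while $\Xi$ has order dividing $|a||b|$ and commutes with $\xi$ and $\eta$.

\begin{lemma}\label{lem:transfer}
Suppose that $V_{il}\otimes w\subset K_{ij}$, and let $w_\omega$ be the component of $w$ in the $\omega$-eigenspace of $\Xi$. Then $K_{jk}$ contains
\[
V_{il}\otimes w_\omega\qquad\text{and}\qquad V_{il}\otimes C^t(1-\eta^{-1})w_\omega\quad\text{for all }t\in\Z.
\]
In particular, a subspace of $K_{ij}$ that is full in $V_{il}$ is contained in $K_{jk}$.
\end{lemma}

\begin{proof}
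Let $e\in V_{il}$ be an eigenvector of $\xi$ with eigenvalue $\lambda\neq\omega^{-1}$. Let $P$ be the projection onto the eigenspace of $(\xi\eta)^{m_0}$ with eigenvalue $(\lambda\omega)^{m_0}\neq1$. Then $P(e\otimes w)=e\otimes w_\omega$. Take a class in $H'$ with $v_i-v_j=e\otimes w$, and apply the corresponding polynomial in the twist on $x_i$ and $x_j$. By Lemma~\ref{lem:twist}, we obtain a cocycle with class in $H'$ that vanishes on $\xi\eta$ and on $x_k$, and has fixed points with $v_i-v_j=e\otimes w_\omega$.

Vanishing on $\xi\eta$ means that $(1-\xi)v_i+\xi(1-\eta)v_j=0$. Therefore
\[
-v_j=(1-\xi\eta)^{-1}(1-\xi)(v_i-v_j)=e\otimes\varphi(\lambda),\qquad
\varphi(\lambda)=(1-\lambda\omega C)^{-1}(1-\lambda\xi)w_\omega .
\]
Since $x_k$ fixes $0$, this vector lies in $K_{jk}$. By Lemma~\ref{lem:full} we can write $K_{jk}=V_{il}\otimes K'$. So $\varphi(\lambda)\in K'$ for at least $d^2-1$ values of $\lambda$.

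The map $C$ has at most $d(d+1)/2$ distinct eigenvalues. After clearing denominators, $\varphi$ is therefore a polynomial of degree at most $d(d+1)/2<d^2-1$. Hence $\varphi$ vanishes identically modulo $K'$. Since $\xi w_\omega=\omega C\eta^{-1}w_\omega$, its Taylor series is
\[
w_\omega+\sum_{t\geq1}(\lambda\omega)^tC^t(1-\eta^{-1})w_\omega .
\]
All of the coefficients lie in $K'$, and $C$ has finite order, so the lemma follows.
\end{proof}

Call $H'$ \emph{large} if some $K_{ij}$ equals $V$. By Lemma~\ref{lem:transfer}, all of them then do. For a cocycle $z$ and $\theta\in\End(V)$, let $\theta z$ be the cocycle with values $\theta z(x_i)$ on $x_1,\dots,x_n$.

\begin{lemma}\label{lem:large}
Suppose that there is a non-zero cocycle $z$, vanishing on $x_4,\dots,x_n$, such that $[\theta z]\in H'$ for all $\theta\in\End(V_{45})$. Then $H'$ is large.
\end{lemma}

\begin{proof}
Write $\{1,2,3\}=\{j,j',j''\}$ with $z(x_j)\neq0$, and let $v$ be a fixed point of $x_j$ for $z$. Then $v\notin V^{x_j}$ and $\End(V_{45})v\subset K_{4j}$. We enlarge this subspace by using Lemmas~\ref{lem:full} and~\ref{lem:transfer} alternately. First we close it inside $K_{4j}$ under the factors that involve neither $j$ nor $4$. The result is full in $V_{45}$, so it lies in $K_{j'j}$. There we close it under the factors that involve neither $j$ nor $j'$. The result is full in $V_{j'5}$, so it lies in $K_{j''j}$. There we close it under $V_{4j'}$. We have now found a subspace of $K_{j''j}$ that contains $v$ and is full in every factor not involving $j$.

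Write $V=W\otimes W'$, where $W=\bigotimes_{i\neq j}V_{ij}$, and put
\[
U=\{u\in W: u\otimes W'\subset K_{ij}\}.
\]
By Lemma~\ref{lem:transfer}, $U$ does not depend on $i$. We have just seen that $x_j$ acts non-trivially on some vector of $U$. It remains to show that $U=W$.

Fix $i$, choose $k$ and $l$, and apply Lemma~\ref{lem:transfer} to the vectors $w=u\otimes e'$, where $u\in U$ and $e'$ is an eigenvector of $x_i$. We find that $U$ is invariant under the maps $C^t(1-\eta^{-1})$, hence under $x_j$. We also find that $U$ is invariant under $x_j$ acting in all factors except $V_{ij}$. So $U$ is invariant under $x_j$ acting in any one factor. It follows that $U$ is spanned by a subset of $\mathcal B=\prod_{i\neq j}\mathcal B_i$, where $\mathcal B_i$ is an eigenbasis for $x_j$ in $V_{ij}$. A \emph{line} in $\mathcal B$ is obtained by varying a single coordinate. It has $d^2$ points, and at most one of them is fixed by $x_j$.

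We claim that if $U$ contains a non-fixed point of a line, then it contains the whole line. The argument is similar to the proof of irreducibility for middle convolution~\cite{DR}. Let $U_0$ be the intersection of $U$ with the span of the line, which we identify with $V_{ij}$. Then $\sum_tC^t(1-\eta^{-1})U_0$ is a non-zero subspace of $U_0$ that is invariant under $C$ and $\eta$. Up to scalars these two maps generate $G\otimes G$, and the claim follows.

Thus $U$ contains a line. Suppose that it contains a box $Y$, obtained by varying a non-empty set of coordinates, and consider one further coordinate. The lines in the new direction through the non-fixed points of $Y$ lie in $U$. So each line of the enlarged box in an old direction has at least $d^2-1$ points in $U$, and by the claim it lies in $U$. By induction, $U=W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:irred}]
We proceed in four steps.

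\emph{Step 1. If $H'$ is large, then $(g-1)H\subset H'$ for every twist $g$ of length $2$.} The braid $\sigma_l$ fixes two of the generators of $F_n$, so $\sigma_l^{\pm1}H'$ is large. Hence every translate of $H'$ is large, and we may assume that $g$ is the twist on $x_1,x_2$. Since $K_{12}=V$, any class in $H$ differs from one in $H'$ by a class for which $x_1$ and $x_2$ have a common fixed point. Such a class is fixed by $g$.

\emph{Step 2. An $R$-submodule on which a twist of length $2$ acts non-trivially is large. So is a $B_n$-submodule on which a twist of length $3$ acts non-trivially.} After translating, we may assume that the twist $g$ is on $x_1,\dots,x_k$, with $k=2$ or $3$. Applying $g-1$ gives a non-zero cocycle $z$, with class in $H'$, that vanishes on $\delta=x_1\cdots x_k$ and on $x_{k+1},\dots,x_n$. For $l\in\{4,5\}$, form a basis by moving $x_l$ to position $k+1$. The twist on $x_1,\dots,x_k,x_l$ preserves $H'$. It sends $z$ to $u_lz$, where $u_l=(\delta x_l)^{m_0}$, and $u_lz$ has the same vanishing properties as $z$. By $(*)$, the group $\langle u_4,u_5\rangle$ contains $\Gamma_{45}$. So Lemma~\ref{lem:large} applies.

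\emph{Step 3. No non-zero class is fixed by all twists of length $2$.} Let $H'$ be the $B_n$-submodule of such classes. A twist of length $2$ is diagonalizable and non-trivial by Lemma~\ref{lem:twist}, so Step 1 shows that $H'$ is not large. By Step 2 and Lemma~\ref{lem:full}, we have $K_{12}=V^{x_1}+V^{x_2}$. Fix the affine action of a cocycle with class in $H'$. Then the first two members $y_1,y_2$ of any basis have a common fixed point. So the affine image of $\langle y_1,y_2\rangle$ maps isomorphically to its linear image. Let $\widetilde\Gamma\cong\Gamma_{12}$ be the commutator subgroup of the affine image of $\langle x_1,x_2\rangle$. It has exactly one fixed point.

Write $x_i=A_iA_i'$, where $A_i$ and $A_i'$ are powers of $x_i$ of orders $|a|$ and $|b|$ on $V$. From the definition of $V$, the $A_i$ commute with one another on $V$, and so do the $A_i'$. The same is true for every basis. Let $\delta=x_1x_2$ and $k\geq3$. For $i\in\{1,2\}$ and $t\in\Z$, the pair $(\delta^tx_i\delta^{-t},x_k)$ begins a basis. So $A_k$ commutes with $\delta^tA_i\delta^{-t}$ in the affine action. These elements act on $V_{12}$ as $c^tac^{-t}\otimes1$ and $1\otimes c^tac^{-t}$, so by $(*)$ they generate a group containing $\widetilde\Gamma$. Thus $A_k$ centralizes $\widetilde\Gamma$. The same argument applies to $A_k'$. Hence $\widetilde\Gamma$ is normal in the affine image of $F_n$, and its fixed point is fixed by $F_n$. The cocycle is therefore a coboundary.

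\emph{Step 4. Conclusion.} Suppose that $0\neq H'\neq H$, and let $g$ be a twist of length $2$. By the first three steps, $(g-1)H\subset H'$. Applying this to the annihilator of $H'$ in $H^*$ shows that $g$ acts trivially on $H'$. So $(g-1)^2=0$, which is impossible since $g$ is diagonalizable and non-trivial.
\end{proof}

\section{Recognizing classical groups}\label{sec:recog}

In this section $H$ is any vector space of dimension $D$ over $\Fbar$. Hall--Liebeck--Seitz~\cite{HLS} and Guralnick--Saxl~\cite{GS} recognize classical groups from an element $g$ for which $g-1$ has rank less than a constant multiple of $\sqrt D$. Our twists have larger rank than this. We compensate by using disjointness and the following property.

An element of $\GL(H)$ of order prime to $p$ is \emph{sparse} if every ratio of two distinct eigenvalues has order greater than $t^7$, where $t$ is the number of distinct eigenvalues.

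\begin{proposition}\label{prop:recog}
For each integer $\kappa\geq2$, the following holds whenever $D$ is sufficiently large in terms of $\kappa$. Let $R\leq\GL(H)$ be finite and irreducible, and let $\mathcal C\subset R$ be a set of at least two non-trivial sparse elements. Suppose that
\begin{enumerate}
\item each $g\in\mathcal C$ has $\rank(g-1)\leq D^{1-1/\kappa}$, and every prime dividing its order exceeds $\kappa+1$;
\item the graph on $\mathcal C$ whose edges are the disjoint pairs is connected; and
\item $R$ is generated by sparse elements, each disjoint from some member of $\mathcal C$.
\end{enumerate}
Then $R$ has a normal subgroup that is one of $\SL_D(q')$, $\SU_D(q')$, $\Sp_D(q')$, $\Omega^\epsilon_D(q')$ in its natural representation, where $q'$ is a power of $p$.
\end{proposition}

We need one lemma on sparse elements.

\begin{lemma}\label{lem:sparse}
Let $g$ be sparse. If $g$ permutes the summands of a direct sum decomposition of $H$, then it fixes each summand. The same holds for the factors of a tensor decomposition into spaces of dimension at least $2$. If $g$ is not scalar, then $g^j$ is conjugate to a scalar multiple of $g$ for fewer than half of the units $j$ modulo $|g|$.
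\end{lemma}

\begin{proof}
An orbit of $e>1$ summands forces the spectrum of $g$ to contain a coset of the $e$-th roots of unity. Then $e\leq t$ and some ratio has order $e$, which is impossible.

Suppose that $g$ permutes tensor factors. In each cycle, decompose one factor into eigenlines of the return map and transport these lines around the cycle. The tensor products of the lines give a direct sum decomposition of $H$. It is permuted by $g$, and non-trivially so if $g$ moves a factor.

For the last statement, take a non-trivial ratio, of order $o>t^7\geq8t^4$. If the statement failed, at least $\phi(o)/2\geq\sqrt{o/8}>t^2$ of its powers would be ratios of eigenvalues, which is too many.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recog}]
\emph{Step 1. $R$ is primitive and tensor indecomposable.} Primitivity follows from Lemma~\ref{lem:sparse}. Suppose that $H=W_1\otimes W_2$, with both dimensions at least $2$, and that each $g\in R$ has the form $g_1\otimes g_2$. If $g\in\mathcal C$, then its fixed space has dimension greater than $3D/4$. So each $g_i$ has an eigenspace of dimension greater than $\frac34\dim W_i$. The two eigenvalues have product $1$, and we rescale so that both are $1$.

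Let $g,h\in\mathcal C$ be disjoint. Then $g_2$ and $h_2$ have a common non-zero fixed vector, so $g_1$ and $h_1$ are disjoint. Likewise $g_2$ and $h_2$ are disjoint. Suppose that $g_1\neq1$ and $h_2\neq1$, and take eigenvectors $v$ of $g_1$ and $w$ of $h_2$ with eigenvalues different from $1$. Then $h_1v=v$ and $g_2w=w$, so $(g-1)(h-1)(v\otimes w)\neq0$, a contradiction. By symmetry, $g$ and $h$ are both supported on one and the same factor. By (2), all of $\mathcal C$ is supported on one factor, say $W_1$. An element of $R$ disjoint from $g_1\otimes1$ fixes $(g_1-1)W_1\otimes W_2$ pointwise, so it is scalar on $W_2$. By (3), $R$ is reducible, a contradiction.

\emph{Step 2. Reduction to a classical group in characteristic $p$.} By Step 1 and Clifford's theorem, every normal subgroup of $R$ is scalar or irreducible. Let $Z$ be the group of scalars in $R$, and let $E/Z$ be a minimal normal subgroup of $R/Z$. Fix $g\in\mathcal C$.

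Suppose that $E/Z$ is abelian. Each non-scalar $e\in E$ is then conjugate to a non-trivial scalar multiple of itself, so $\rank(e-1)\geq D/2$ for all $e\neq1$ in $E$. But $\rank([g,e]-1)\leq2\rank(g-1)<D/2$. So $g$ centralizes $E$ and is scalar, which is false.

Hence $S=[E,E]$ is a central product of quasisimple groups. These give a tensor decomposition of $H$ whose factors are permuted by $R$. By Lemma~\ref{lem:sparse} and Step 1 there is only one factor, so $S$ is quasisimple. We now use the classification. As $D$ is large, $S/Z(S)$ is not sporadic. It is not alternating, by the last part of Lemma~\ref{lem:sparse}, because a permutation is conjugate under the alternating group to at least half of the generators of the cyclic group that it generates.

So $S/Z(S)$ is of Lie type; let $\ell$ be the rank of the ambient algebraic group. There is an absolute constant $C_0$ such that some $C_0\ell$ conjugates of any non-trivial automorphism of $S/Z(S)$ generate a group containing $S/Z(S)$; see~\cite{HLS,GS}. So some $C_0\ell$ conjugates of $g$ have no common non-zero fixed vector, and $D\leq C_0\ell D^{1-1/\kappa}$. Thus $\ell$ is large and
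\begin{equation}\label{eq:poly}
D\leq\ell^{\kappa+1}.
\end{equation}
In particular $S$ is classical. Its non-trivial projective representations in other characteristics have dimension at least exponential in $\ell$, by Landazuri--Seitz~\cite{LS}. So its characteristic is $p$.

By Steinberg's tensor product theorem, $H$ is uniquely a tensor product of distinct Frobenius twists of non-trivial restricted modules. By uniqueness and Schur's lemma, $R$ permutes the factors, so again there is only one. We may thus assume that $H$ is restricted. No non-trivial field automorphism of odd order preserves such a module. The members of $\mathcal C$ have odd order, so they induce inner-diagonal automorphisms. They therefore lie in the connected reductive group $\mathbf G\leq\GL(H)$ generated by the scalars and the image of the ambient algebraic group.

\emph{Step 3. The weights of $H$ are small.} Write weights in the usual coordinates $\mu=(\mu_1,\dots,\mu_\nu)$, with $\nu\in\{\ell,\ell+1\}$. In type $A$ these are defined up to adding a constant, and we make the most frequent coordinate $0$. A weight with more than $\kappa+1$ non-zero coordinates has at least $\binom{\nu}{\kappa+2}$ Weyl conjugates. By~\eqref{eq:poly}, $H$ has no such weight. In particular all coordinates are integers.

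Under the Levi subgroup of type $A_{\nu-1}$, the highest weight vector generates an irreducible restricted module~\cite{Smith}. In type $A$ such a module has the same set of weights as in characteristic zero~\cite{Premet}. So any vector obtained from the highest weight by repeatedly moving one unit from a coordinate to a smaller coordinate is a weight of $H$. If a coordinate of the highest weight had absolute value greater than $\kappa+1$, this would produce a weight with too many non-zero coordinates. By convexity, all coordinates of all weights have absolute value at most $\kappa+1$, and in type $A$ all weights have the same coordinate sum.

\emph{Step 4. $H$ is the natural module.} Let $g,h\in\mathcal C$ be disjoint, so that they commute. By~\cite[Theorem 7.5]{Steinberg}, $h$ normalizes a maximal torus $T$ of the connected centralizer of $g$ in $\mathbf G$. This torus is maximal in $\mathbf G$ and contains $g$. By Lemma~\ref{lem:sparse}, $h$ preserves each weight space of $T$. So $h$ centralizes $T$ and lies in $T$. Disjointness now says that
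\begin{equation}\label{eq:axes}
\mu(g)=1\quad\text{or}\quad\mu(h)=1\qquad\text{for every weight $\mu$ of $H$.}
\end{equation}
Write $\mu(g)=g_0\prod_{i\geq1}g_i^{\mu_i}$ and $\mu(h)=h_0\prod_{i\geq1}h_i^{\mu_i}$. Since $g$ and $h$ have odd order, we can take $g_i^{|g|}=h_i^{|h|}=1$ for $i\geq1$. By (1) and Step 3, every non-zero coordinate of a weight is prime to $|g||h|$.

Call $\mu$ \emph{bad} if $\mu(g)\neq1$ or $\mu(h)\neq1$. The zero weight space is spanned by the images of the weight spaces of the positive multiples of the positive roots under divided powers of root vectors. So it has dimension at most $D/2$. Hence there is a Weyl orbit $O$ of non-zero weights in which the proportion of bad weights is at most $\varepsilon=4D^{-1/\kappa}$.

A member of $O$ is obtained by choosing positions for the non-zero coordinates and, outside type $A$, their signs. By averaging, we can fix these choices for all but one of the non-zero coordinates so that the proportion of bad weights among the remaining choices is at most $\varepsilon$. It follows that $(g_i,h_i)$ is constant for $i$ in a set $I$ of at least $(1-2\varepsilon)(\nu-\kappa)$ indices. Outside type $A$ this constant equals its own inverse, so it is $(1,1)$. In type $A$ we arrange the same by rescaling. Most members of $O$ are supported on $I$ and are not bad, so $g_0=h_0=1$.

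As $g,h\neq1$, there are indices $i,j$ with $g_i\neq1$ and $h_j\neq1$. Place one non-zero coordinate of a weight at $i$ and the others in $I$. Then~\eqref{eq:axes} gives $h_i=1$. Likewise $g_j=1$, so $i\neq j$. If a weight had two or more non-zero coordinates, placing two of them at $i$ and $j$ and the others in $I$ would contradict~\eqref{eq:axes}. So every weight has at most one non-zero coordinate. By the moves of Step 3, the non-zero coordinate of the highest weight is $\pm1$. Thus $H$ is the natural module or its dual.
\end{proof}

\section{Prescribing the dimension}\label{sec:dim}

We refer to the three parts of Theorem~\ref{thm:main1} as the linear, symplectic and unitary cases, and we assume the stated conditions on $q$ and on the parity of $D$. Let $X_d$ denote $\SL_d(q)$, $\Sp_d(q)$ or $\SU_d(q)$ accordingly, and let $p$ be the characteristic. Put $Q=-q$ in the unitary case and $Q=q$ otherwise. From now on, all constants depend only on $n$.

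We specify elements of $X_d$ by their spectra. Consider a multiset of $d$ elements of odd order in $\Fbar^\times$ with product $1$. It is the spectrum of a semisimple element of $X_d$ provided that it is stable under $x\mapsto x^Q$ and, in the symplectic case, under inversion.

\p{Blocks} Let $f$ be an odd prime and let $P\in\{q,-q\}$. Choose $\zeta\in\Fbar^\times$ of order
\[
\Phi_f(P)=\frac{P^f-1}{P-1}\geq\tfrac12q^{f-1}.
\]
The \emph{block} $\Lambda_f(P)$, of \emph{degree} $f$, consists of the elements $\zeta^{P^i}$ with $i\in\Z/f$, together with their inverses in the symplectic case. Its elements have product $1$. Every prime factor of $\Phi_f(P)$ is at least $f$. Elements of blocks of different degrees have coprime orders, since $\Phi_u(q)$ and $\Phi_v(q)$ are coprime unless $u/v$ is a power of a prime.

\begin{lemma}\label{lem:blocks}
The following hold for all $q$ when $f$ is sufficiently large in terms of $n$.
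\begin{enumerate}
\item The $2f$ elements $\zeta^{\pm P^i}$ are distinct.
\item A diagonalizable map whose eigenvalues are products of at most $N$ elements of $\Lambda_f(P)$ is sparse.
\item In the linear and unitary cases, no product of between $1$ and $N$ elements of $\Lambda_f(Q)$ equals $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a product of at most $2N$ elements $\zeta^{\pm P^i}$. The indices $i$ that occur leave a gap of length at least $f/2N$ in $\Z/f$. After shifting the indices, which does not change its order, the product is therefore $\zeta^u$ with
\[
u=\sum\pm P^i,\qquad |u|\leq2Nq^{f-f/2N}.
\]
If $u\neq0$, its order is at least $\Phi_f(P)/|u|\geq2^{f/2N}/8N$. For large $f$ this exceeds $(2f+1)^{7N}$. This proves (1). It also proves (2), since there are at most $(2f+1)^N$ distinct eigenvalues. In (3) all signs are positive. If $Q=q$ then $u>0$. If $Q=-q$ then $u$ is congruent modulo $q+1$ to the number of terms, and $u\neq0$ because $q\geq N$.
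\end{proof}

\p{The triple} The rest of this section is devoted to the following proposition.

\begin{proposition}\label{prop:triple}
There is a prime $f_0>N+2$, depending only on $n$, such that Lemma~\ref{lem:blocks} holds for all primes $f\geq f_0$ and the following is true. For every sufficiently large $D$ there is an admissible triple $(a,b,c)$ in some $X_d$ such that
\begin{enumerate}
\item $\dim H=D$ and $d^N\leq D\leq nd^N$; and
\item the spectra of $a$ and $b$ are unions of blocks, all of distinct degrees at least $f_0$, and $\Lambda_{f_0}(Q)$ is one of the blocks of $b$.
\end{enumerate}
\end{proposition}

By~\eqref{eq:dim}, we must control the number $r$ of $N$-tuples of eigenvalues of $c$ with product $1$.

\begin{lemma}\label{lem:waring}
There are coprime odd integers $M_1,M_2>1$ with the following property. Let $M\in\{M_1,M_2\}$, let $d$ be sufficiently large and prime to $M$, and let $r\equiv d\pmod2$ satisfy
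\begin{equation}\label{eq:window}
\tfrac12(d/M)^N\leq Mr-d^N\leq(d/M)^N.
\end{equation}
Then $\Z/M$ has a rational-valued character $\chi$ of degree $d$ that contains every irreducible character and has $\langle\chi^N,1\rangle=r$.
\end{lemma}

\begin{proof}
Put $t=2^N+1$. We use the following form of Waring's problem: if $c_1,\dots,c_t$ are pairwise coprime positive integers, then every large integer is of the form $\sum c_ju_j^N$ with integers $u_j\geq0$. Indeed, by~\cite[Chapter 7]{Davenport} it is enough to solve the congruence modulo each prime power with at least one term a unit. All but at most one of the $c_j$ are units, and the $N$-th powers of units make up at least $1/4N$ of all residues. So $4N$ of the terms already represent every residue, by the Cauchy--Davenport--Chowla lemma~\cite[Lemma 2.14]{Vaughan}, and we can take one further term to be a unit.

By Dirichlet's theorem, there are $4t$ primes $\ell>N$ for which the numbers $(\ell-1)/2$ are odd and pairwise coprime. Split them into two sets of size $2t$, with products $M_1$ and $M_2$. Write $M=\ell_1\cdots\ell_{2t}$ and $c_j=(\ell_{2j-1}-1)(\ell_{2j}-1)/4$.

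We let $\chi$ take the value $d$ at the identity, $y_i$ on elements of order $\ell_i$, $Mu_j$ on elements of order $\ell_{2j-1}\ell_{2j}$, and $0$ elsewhere. The equation $\langle\chi^N,1\rangle=r$ becomes
\begin{equation}\label{eq:waring}
Mr-d^N-\sum_i(\ell_i-1)y_i^N=4M^N\sum_jc_ju_j^N.
\end{equation}
Since $\ell_i\nmid Nd$, Hensel's lemma and the Chinese remainder theorem give integers $0\leq y_i<2M^N$, of any prescribed parities, such that
\[
y_i\equiv d\pmod{\ell_i},\qquad y_i\equiv0\pmod{M/\ell_i},\qquad(\ell_i-1)y_i^N\equiv Mr-d^N\pmod{\ell_i^N}.
\]
The left side of~\eqref{eq:waring} is then divisible by $M^N$. As $Mr-d^N$ is even and $\ell_i-1\equiv2\pmod4$, we can choose the parities so that it is also divisible by $4$. By~\eqref{eq:window} it is large. So~\eqref{eq:waring} has a solution, and this solution has $0\leq Mu_j\leq d/M$.

It remains to see that $\chi$ is a character. The function equal to $y_i$ on the subgroup of order $\ell_i$ and to $0$ elsewhere is a multiple of a permutation character. Subtracting these functions from $\chi$ leaves a function that is divisible by $M$ and depends only on the order of an element. Its multiplicities are integer combinations of Ramanujan sums. So all multiplicities of $\chi$ are integers. They are positive because $|\chi|\leq d/M$ away from the identity.
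\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triple}]
Fix primes $f_*<f_0<f_1$, greater than $M_1M_2$ and $N+2$, such that Lemma~\ref{lem:blocks} holds from $f_*$ on. Choose $M\in\{M_1,M_2\}$ prime to $p$, and put $\alpha=M^{-1}+\frac34M^{-N-1}$. For a prime $f$, let $d=2f$ in the symplectic case and $d=f$ otherwise. By the prime number theorem for arithmetic progressions, we can choose $f\equiv-f_*\pmod M$ so that
\begin{equation}\label{eq:choice}
D/d^N\to n-1-\alpha\qquad\text{as }D\to\infty.
\end{equation}
By Vinogradov's theorem~\cite[Chapter 3]{Vaughan}, the odd number $f-f_0-f_1$ has $\gg f^2/\log^3f$ representations as a sum of three primes. Only $O(f)$ of these use a repeated prime or a prime at most $f_1$. So $f=f_0+\dots+f_4$ with primes $f_0<\dots<f_4$.

Let $b$ have spectrum $\Lambda_{f_0}(Q)\cup\dots\cup\Lambda_{f_4}(Q)$. Let $a$ have spectrum $\Lambda_f(q)$ in the linear case and $\Lambda_f(-q)$ in the other two cases. These spectra determine the number $s$ in~\eqref{eq:dim}, and $s\leq d^{N-2}$. Put
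\[
r=(n-1)d^N-ns-D.
\]
By~\eqref{eq:choice} we have $r/d^N\to\alpha$. So for large $D$ the inequalities~\eqref{eq:window} hold, and they also hold with $d-f_*$ in place of $d$.

If $r\equiv d\pmod2$, apply Lemma~\ref{lem:waring} in degree $d$. We let the spectrum of $c$ be the multiset of $M$-th roots of unity in $\Fbar$ given by $\chi$. This covers the symplectic case: there $d$ and $D$ are even, and $d$ divides $s$ because $x_1$ acts trivially on $V_{23}$. If $r\not\equiv d\pmod2$, apply the lemma in degree $d-f_*$, which is prime to $M$, and adjoin the block $\Lambda_{f_*}(Q)$. The elements of this block have order prime to $M$. So by Lemma~\ref{lem:blocks}(3), none of them occurs in an $N$-tuple with product $1$. In both cases we obtain a non-central semisimple element $c\in X_d$ such that $c^{\otimes N}$ has a fixed space of dimension $r$.

Gow's theorem states that, in a finite quasisimple group of Lie type, the product of any two regular semisimple classes contains every non-central semisimple element; see~\cite{Gow} and~\cite[Theorem 2.6]{FMP}. So we can replace $a$ and $b$ by conjugates for which $ab=c$. The three orders are pairwise coprime and prime to $p$.

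It remains to check absolute irreducibility. Let $\F$ be the field of definition of $L$, namely $\F_{q^2}$ in the unitary case and $\F_q$ otherwise. The eigenvalues of $a$ form one Galois orbit over $\F$. So $G$ is irreducible, and $\End_G(L)$ is a field whose degree over $\F$ divides $d$. The element $b$ has a Galois orbit of $f_0$ simple eigenvalues. The corresponding subspace of $L$ is a vector space over $\End_G(L)$, so the degree also divides $f_0$, and hence is $1$. The triple is admissible, and $\dim H=D$ by~\eqref{eq:dim}.
\end{proof}

\section{The proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $D$ be large and take the triple of Proposition~\ref{prop:triple}. By Section~\ref{sec:reps}, the action on $H$ is a homomorphism $\rho$ from $B_n$ to $\GL_D(q)$, $\Sp_D(q)$ or $\GU_D(q)$. The commutator subgroup of each of these groups is the perfect group $X_D$. So it suffices to show that $R$ contains $X_D$.

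We first check the hypotheses of Proposition~\ref{prop:recog} with $\kappa=N+1$. The group $R$ is absolutely irreducible by Proposition~\ref{prop:irred}. For each block of $a$ or $b$, choose a multiple $m$ of $m_0$ that is $1$ modulo the order of the elements of this block and $0$ modulo the orders for the other blocks of $a$ and $b$. A twist of exponent $m_0$ has order dividing $|a||b|$, so $R$ is generated by the twists of lengths $2$ and $3$ with these exponents. They are sparse, by Lemmas~\ref{lem:twist}(2) and~\ref{lem:blocks}(2).

Now let $m$ be the exponent chosen for $\Lambda=\Lambda_{f_0}(Q)$. Put $g_i=\rho(\sigma_i)^{-2m}$ and $g=g_1$, and let $\mathcal C$ be the conjugacy class of $g$ in $\rho(B_n)$. Since $n\geq5$, the twists on $x_1,x_2$ and on $x_1,x_2,x_3$ are disjoint from $g_4$. Conjugating gives hypothesis (3). The elements $g_i$ and $g_j$ are disjoint when $|i-j|\geq2$, so all of the $g_i$ lie in one component of the graph on $\mathcal C$. As $\rho(\sigma_i)$ commutes with $g_i$, this component is invariant under $B_n$. This gives (2).

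On $V=L^{\otimes N}$, the element $(x_1x_2)^m$ acts by a conjugate of $b^m$ on $2(n-2)$ copies of $L$, and trivially on the others. The eigenvalues of $b^m$ other than $1$ are the elements of $\Lambda$, each occurring once. By Lemma~\ref{lem:twist}(3), each element of $\Lambda$ is therefore an eigenvalue of $g$ of multiplicity $(2(n-2)+o(1))d^{N-1}$. The remaining eigenvalues other than $1$ have total multiplicity $O(d^{N-2})$. So $\rank(g-1)=O(d^{N-1})$, whereas $D^{1-1/\kappa}\geq d^{N-1+1/\kappa}$. The primes dividing the order of $g$ are at least $f_0>\kappa+1$. This gives (1).

Thus $R$ has a normal subgroup $S\leq X_D$ that is a classical group in its natural representation, with field parameter $q'$. We must show that $S=X_D$. Put $Q'=-q'$ if $S$ is unitary and $Q'=q'$ otherwise. Since $g$ normalizes $S$, Schur's lemma shows that $x\mapsto x^{Q'}$ preserves the spectrum of $g$, with multiplicities, up to a scalar. If $S$ is symplectic or orthogonal, then the same is true of inversion. By the multiplicities just computed, the scalar is $1$ and these maps preserve $\Lambda$.

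Suppose that $x\mapsto x^e$ preserves $\Lambda$, where $|e|\leq q$. Then $e\equiv\pm Q^i$ modulo $\Phi_{f_0}(Q)$ for some $|i|<f_0/2$, and the minus sign can occur only in the symplectic case. After clearing denominators, both sides have absolute value at most $q^{f_0/2+1}$, which is less than half of the modulus. So $e=\pm Q^i$.

In the linear and unitary cases this excludes $e=-1$, so $S$ is linear or unitary. In the symplectic case $S$ preserves an alternating form in odd characteristic, so $S$ is symplectic. In all cases, comparing the orders of the Sylow $p$-subgroups of $S$ and $X_D$ gives $q'\leq q$. Taking $e=Q'$ now gives $Q'=Q$. Hence $|S|=|X_D|$ and $S=X_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
For each prime $p>D$, Theorem~\ref{thm:main1} gives $\rho_p\colon B_n\to\GL_D(p)$ whose image contains $\SL_D(p)$. This image acts absolutely irreducibly on the space $\mathfrak{sl}_D$ of matrices of trace zero. So the words of length at most $D^4$ in the generators span $\End(\mathfrak{sl}_D)$. A non-principal ultraproduct of the $\rho_p$ is a representation $\rho$ in characteristic zero with the same property. Its matrix entries lie in a finitely generated field, which we embed in $\C$.

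Suppose that the image of $\rho$ in $\PGL_D(\C)$ is finite. The kernel of this projective representation is then finitely generated, so $\rho_p$ sends it to scalars for infinitely many $p$. This is impossible, since $|\PSL_D(p)|$ is unbounded. So the Zariski closure of the image in $\PGL_D(\C)$ has non-zero Lie algebra. That Lie algebra is invariant under $B_n$, so it is all of $\mathfrak{sl}_D$. Finally, the matrices $\rho(\sigma_i)$ are conjugate, so we can multiply them by a common scalar to make their determinants $1$. The resulting homomorphism $B_n\to\SL_D(\C)$ has Zariski dense image.
\end{proof}

\end{document}
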